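\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\supp}{\operatorname{supp}}

\subjclass[2020]{Primary 42B10; Secondary 42B20}
\keywords{$L^p$ integrability, Spectral Synthesis, Fourier Restriction, Bernstein's Inequality}

\begin{document}
\title[$L^p$ integrability in higher codimension]{$L^p$ integrability in higher codimension: a short proof by slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deodhar recently showed that an $L^p$ function on $\R^n$ with Fourier
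support in a $d$-dimensional $C^n$ manifold, $n>2d$, is zero for
\[
2\le p\le\frac{6n-4}{3d-1},
\]
and for larger ranges of $p$ as the codimension grows. We give a short
proof of his full theorem, endpoints included, which needs only $C^3$
regularity. We restrict the function to $(d+1)$-dimensional subspaces,
where its Fourier support lies on a hypersurface, and cut that hypersurface
into flat boxes. An induction on $d$ controls the number of boxes on
average. The argument uses neither oscillatory integral estimates nor the
structure theory of distributions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This note concerns how fast a function can decay when its Fourier transform
lives on a manifold of small dimension. By a theorem of Agranovsky and
Narayanan \cite{AN04}, no nonzero $u\in L^p(\R^n)$ with $2\le p\le 2n/d$ has
Fourier support in a $C^1$ manifold of dimension $d<n$. Their exponent is
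best possible for $n\le2d$. Deodhar \cite{Deo26} discovered that for $n>2d$
it can be raised for all sufficiently regular manifolds at once.

Can this gain be seen from the elementary geometry of flat boxes? We show
that it can, and prove his theorem in the following form.

\begin{theorem}\label{thm:main}
Let $M\subset\R^n$ be a $C^3$ submanifold of dimension $d\le n-2$, and let
$k$ be an integer with $2\le k\le d+1$. If $u\in L^p(\R^n)$,
$\supp\widehat u\subseteq M$, and
\begin{equation}\label{eq:range}
2\le p\le\frac{6n-(k-1)(k+2)}{3d-k+1},
\end{equation}
then $u\equiv0$.
\end{theorem}

\begin{remark}
In \cite[Theorem~1.1]{Deo26} the same conclusion is reached for $C^n$
manifolds with $n>kd-(k-1)(k-2)/2$. That inequality reads
\[
n-d>d+(d-1)+\dots+(d-k+2),
\]
so it forces $n\ge d+2\ge3$. Hence Theorem~\ref{thm:main} contains Deodhar's
theorem. We claim no new exponents. The possibility of lowering the
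regularity by further work is mentioned in \cite{Deo26}; here $C^3$ comes at
no cost.
\end{remark}

The case $k=2$ is what Deodhar used to settle a conjecture of Mockenhaupt
\cite{Moc96}. For a nonzero finite positive measure $\sigma$ with compact
support in $M$, put $E_\sigma g(z)=\int e^{iz\cdot\zeta}g(\zeta)\,d\sigma(\zeta)$.

\begin{corollary}[cf.\ \cite{Deo26}]
Let $M$ be $C^3$ and $n>2d\ge2$. If $E_\sigma$ maps some $L^r(\sigma)$ into
$L^q(\R^n)$, then $q>(6n-4)/(3d-1)>2n/d$.
\end{corollary}

\begin{proof}
The function $E_\sigma1$ is nonzero and bounded, with Fourier support in $M$.
It lies in $L^p$ for all $p\ge q$, so Theorem~\ref{thm:main} with $k=2$
applies unless $q>(6n-4)/(3d-1)$.
\end{proof}

\subsection{History and Motivation}
Results of this kind began as uniqueness theorems for constant-coefficient
equations \cite{Hor73}. Guo, Iosevich, Zhang and Zorin-Kranich \cite{GIZZ23}
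went beyond $2n/d$ for the moment curve by covering it with anisotropic
boxes. Bi and Sun \cite{BS26} treated Parsell--Vinogradov manifolds by
averaging over sheared families of boxes, and Cao and Pham \cite{CP26} used
boxes for fractal subsets of finite-type manifolds. For quadratic manifolds,
Mockenhaupt \cite{Moc96} and Cao, Li, Miao and Pang \cite{CLMP} related the
integrability of Gaussian extensions to negative powers of the determinant
of the normal Hessian.

The closest work is \cite{Deo26}, and we take three ideas from it. These are
the pairing of cubes of side $\delta$ with normal variables of size
$\delta^{-3}$, the use of a determinant weight on each cube, and the
estimation of that weight by counting pairs $(w,v)$ for which a pencil
$H(w)$ nearly annihilates $v$. Lemma~\ref{lem:pencil} is a version of
Deodhar's determinant lemma, with a different proof. Our boxes are the usual
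Knapp boxes, used in the spirit of \cite{GIZZ23}. Lemma~\ref{lem:orth} is a
standard orthogonality estimate, of the type in \cite[Section~6]{TVV98}, and
Lemma~\ref{lem:line} is an easy case of the Logvinenko--Sereda theorem
\cite{LS74}. All three lemmas are proved below.

\subsection{What is simplified}
The proof in \cite{Deo26} flattens $M$, removes transverse derivatives from
$\widehat u$ with the structure theorem, and mollifies. It then estimates
oscillatory test functions by a Gaussian computation and a Sobolev bound,
extends them off $M$, applies weighted interpolation, and optimizes and
smooths the extensions. We replace all of this with one observation. Fix a
normal variable $y$. Each flat piece of $u$ then varies slowly along a line,
and all of these lines cross the slices $\R^d\times\{ty\}$ together. This
gives the inequality \eqref{eq:key}, whatever distribution $\widehat u$ may
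be.

On the algebraic side, \cite{Deo26} counts $(k-1)$-tuples of vectors and uses
the min--max principle. Its dimensional restrictions are met by an outer
induction on $k$, which starts from \cite{AN04}. We remove one vector at a
time instead. The resulting bound holds in all dimensions and for all
exponents, so neither the outer induction nor \cite{AN04} is needed.

\subsection{Outline of the rest of the paper}
Section~\ref{sec:notation} fixes notation. Theorem~\ref{thm:main} is proved
in Section~\ref{sec:proof}, and the three lemmas on which it rests are stated
and proved in Section~\ref{sec:lemmas}.

\section{Notations and definitions}\label{sec:notation}

\textbf{Conventions:}
Put $c=n-d$. Points of $\R^n=\R^d\times\R^c$ are written $(x,y)$, with dual
variables $(\xi,\eta)$, and $\widehat f(\zeta)=\int e^{-iz\cdot\zeta}f(z)\,dz$.
The Hessian is denoted by $\nabla^2$, and $\|A\|$ is the operator norm. In
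Section~\ref{sec:proof}, constants implied by $\lesssim$ depend only on $n$,
$p$, the graphing function $\Phi$, the cutoff $\chi$ below, and the size of
$\supp\widehat u$.

\textbf{Multipliers:}
For $m\in C_c^\infty(\R^d)$, let $m(D)$ be convolution with $\check m$ in the
variable $x$; it multiplies the Fourier transform by $m(\xi)$. The norm
$\|\check m\|_1$ dominates $\|m\|_\infty$, is submultiplicative in $m$, and is
unchanged by invertible affine changes of $\xi$. We fix
$\chi\in C_c^\infty((-1,1)^d)$ with $\sum_{\ell\in\Z^d}\chi(\xi-\ell)=1$.

\textbf{Restriction to a line:}
If $\widehat f$ is compactly supported and $z\in\R^n$, then
$G(t):=f(tz)=(2\pi)^{-n}\langle\widehat f,e^{itz\cdot\zeta}\rangle$. Thus
$\widehat G$ is a multiple of the pushforward of $\widehat f$ under
$\zeta\mapsto z\cdot\zeta$, and
\begin{equation}\label{eq:line}
\supp\widehat G\subseteq\{z\cdot\zeta:\zeta\in\supp\widehat f\}.
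\end{equation}

\textbf{The determinant weight:}
For a real symmetric matrix $A$ and $s\ge0$, set
\[
\Delta(A)=\det(I+A^2)^{1/2}=|\det(I+iA)|\ge1,
\qquad
\beta_d(s)=\sum_{j=1}^d\min\{s,j\}.
\]

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
Informally, we split $u$ into pieces $u_a$ with frequency $\xi$ in cubes of
side $\delta$. For a fixed $y$ with $|y|\le\delta^{-3}$, we split each cube
into boxes on which the phase $y\cdot\Phi$ is affine up to a bounded error.
This bounds the numbers $u_a(0)$ by the mass of $u$ on the subspace
$\R^d\times\R y$, with a loss determined by the number of boxes. For each
cube, enough values of $y$ need unusually few boxes, and integrating in $y$
turns this into the gain over $2n/d$.

\medskip
\noindent\textbf{Step I: Reduction and decomposition into cubes}\\
Suppose $u\not\equiv0$. Multiply $\widehat u$ by a smooth cutoff to a small
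neighbourhood of a point of its support, and permute the coordinates. We may
then assume that $u\in L^p$ is nonzero, bounded and continuous, and that
$\supp\widehat u$ is a compact subset of
\[
\{(\xi,\Phi(\xi)):\xi\in\R^d\},\qquad \Phi\in C^3_c(\R^d;\R^c).
\]
After translating $u$, we have $u(0)\ne0$.

Put $s=p/2-1\ge0$ and $h=k-1$. The upper bound in \eqref{eq:range} is
equivalent to $(3d-h)s+h(h+1)/2\le3c$. Since
$\beta_d(s)\le h(h+1)/2+(d-h)s$, it follows that
\begin{equation}\label{eq:gamma}
\gamma:=3c-\beta_d(s)\ge2ds.
\end{equation}
Also $\gamma>0$, because $\gamma=3c$ when $s=0$.

For $0<\delta\le1$ and $a\in\delta\Z^d$, let
\[
\chi_a(\xi)=\chi\Big(\frac{\xi-a}{\delta}\Big),\qquad
u_a=\chi_a(D)u,\qquad
A_a(y)=\delta^2\,\nabla^2(y\cdot\Phi)(a).
\]
From now on $a$ runs over the $O(\delta^{-d})$ points with $u_a\not\equiv0$.
As $u=\sum_au_a$, H\"older's inequality gives
\begin{equation}\label{eq:cubes}
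|u(0)|^p\lesssim\delta^{-d(p-1)}\sum_a|u_a(0)|^p.
\end{equation}

\medskip
\noindent\textbf{Step II: Flat boxes}\\
Fix $y\in\R^c$ with $|y|\le\delta^{-3}$. Write $\phi=y\cdot\Phi$,
$A_a=A_a(y)$, and
\[
L_a=\delta\,(I+A_a^2)^{-1/4},
\qquad\text{so that}\qquad
\|L_a\|\le\delta,\quad \det L_a=\delta^d\Delta(A_a)^{-1/2}.
\]
For $b\in L_a\Z^d$, define
\[
m_{a,b}(\xi)=\chi_a(\xi)\,\chi\big(L_a^{-1}(\xi-b)\big),
\qquad u_{a,b}=m_{a,b}(D)u,
\]
and keep only those $b$ with $m_{a,b}\not\equiv0$. For these, the disjoint
cells $b+L_a[0,1)^d$ lie within $O(\delta)$ of $a$, so there are
$O(\Delta(A_a)^{1/2})$ of them. We have $u_a=\sum_bu_{a,b}$ and
$(p-1)/2=s+1/2$. H\"older's inequality therefore gives
\begin{equation}\label{eq:boxes}
\frac{|u_a(0)|^p}{\Delta(A_a)^{s}}
\lesssim\Delta(A_a)^{1/2}\sum_b|u_{a,b}(0)|^p
=\delta^d\sum_b\frac{|u_{a,b}(0)|^p}{\det L_a}.
\end{equation}

If $\xi\in\supp m_{a,b}$, then $\xi-b=L_av$ with $|v|\le\sqrt d$. The segment
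from $b$ to $\xi$ lies within $O(\delta)$ of $a$, so on it
$\nabla^2\phi=\delta^{-2}A_a+O(|y|\delta)$. By Taylor's theorem,
\begin{equation}\label{eq:flat}
|\phi(\xi)-\phi(b)-\nabla\phi(b)\cdot(\xi-b)|
\lesssim\big\|A_a(I+A_a^2)^{-1/2}\big\|+|y|\delta^3\le2.
\end{equation}

\medskip
\noindent\textbf{Step III: The estimate along a ray}\\
Consider the bounded function
\[
G(t)=u_{a,b}\big(-t\nabla\phi(b),\,ty\big),\qquad t\in\R.
\]
By \eqref{eq:line}, $\widehat G$ is supported in the set of values of
$\phi(\xi)-\nabla\phi(b)\cdot\xi$ on $\supp m_{a,b}$. By \eqref{eq:flat},
this set lies in an interval of length $O(1)$. Lemma~\ref{lem:line} now gives
a constant $\varepsilon>0$, independent of $\delta,y,a,b$, such that
\begin{equation}\label{eq:bern}
|u_{a,b}(0)|^p\lesssim
\int_{|t|\ge\varepsilon}\big|u_{a,b}(-t\nabla\phi(b),ty)\big|^p\,dt.
\end{equation}

For fixed $t$, the points on the right all lie in the slice
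$\R^d\times\{ty\}$. The multipliers satisfy
$\|\check m_{a,b}\|_1\le\|\check\chi\|_1^2$ and
$|\supp m_{a,b}|\le2^d\det L_a$, and no point belongs to more than $4^d$ of
their supports. Lemma~\ref{lem:orth}, applied to $u(\cdot,ty)$, yields
\begin{equation}\label{eq:slice}
\sum_{a,b}\frac{|u_{a,b}(-t\nabla\phi(b),ty)|^p}{\det L_a}\lesssim F(ty),
\qquad\text{where }F(y)=\int_{\R^d}|u(x,y)|^p\,dx.
\end{equation}
Summing \eqref{eq:boxes} over $a$ and inserting \eqref{eq:bern} and
\eqref{eq:slice}, we arrive at
\begin{equation}\label{eq:key}
\boxed{\ \sum_a\frac{|u_a(0)|^p}{\Delta(A_a(y))^{s}}
\lesssim\delta^d\int_{|t|\ge\varepsilon}F(ty)\,dt
\qquad\text{for all }|y|\le\delta^{-3}.\ }
\end{equation}
The boxes no longer appear, and the numbers $u_a(0)$ do not depend on $y$.

\medskip
\noindent\textbf{Step IV: Averaging over the normal variable}\\
The linear map $H(w)=A_a(\delta^{-3}w)$ has norm $O(\delta^{-1})$, uniformly
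in $a$. By Lemma~\ref{lem:pencil},
\[
\int_{|y|\le\delta^{-3}}\Delta(A_a(y))^{-s}\,dy
=\delta^{-3c}\int_{|w|\le1}\Delta(H(w))^{-s}\,dw
\gtrsim\delta^{-\gamma}.
\]
Fix $\rho>0$. The ball $|y|\le\rho$ contributes $O(\rho^c)$ to the first
integral, since $\Delta\ge1$. As $\gamma>0$, we can choose $\delta$ so small
that, for every $a$, the region $\rho\le|y|\le\delta^{-3}$ carries at least
half of that integral. Integrating \eqref{eq:key} over this region and using
$c\ge2$, we get
\[
\delta^{-\gamma}\sum_a|u_a(0)|^p
\lesssim\delta^d\int_{|t|\ge\varepsilon}|t|^{-c}
\int_{|y|\ge|t|\rho}F(y)\,dy\,dt
\lesssim\delta^d\int_{|y|\ge\varepsilon\rho}F(y)\,dy.
\]
Combine this with \eqref{eq:cubes}. Since $d(p-2)=2ds$, \eqref{eq:gamma}
gives
\[
|u(0)|^p\lesssim\delta^{\gamma-2ds}\int_{|y|\ge\varepsilon\rho}F(y)\,dy
\le\int_{|y|\ge\varepsilon\rho}F(y)\,dy,
\]
with a constant independent of $\rho$. But $\int F=\|u\|_p^p<\infty$, so
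letting $\rho\to\infty$ shows that $u(0)=0$, contrary to Step~I.
\end{proof}

\section{Proofs of Lemmas}\label{sec:lemmas}
We begin with the two standard facts used in Step~III.

\begin{lemma}[Slow variation]\label{lem:line}
Let $G$ be a bounded continuous function on $\R$ with $\widehat G$ supported
in an interval of length $2K>0$, and put $\varepsilon=1/(8K)$. For
$1\le p<\infty$,
\[
\|G\|_\infty^p\le\frac{2^p}{2\varepsilon}
\int_{|t|\ge\varepsilon}|G(t)|^p\,dt.
\]
\end{lemma}

\begin{proof}
After a modulation the interval is $[-K,K]$, and then Bernstein's inequality
\cite[Chapter~11]{Boas54} states that $\|G'\|_\infty\le K\|G\|_\infty$. Choose
$t_0$ with $|G(t_0)|\ge\frac34\|G\|_\infty$. Then
$|G|\ge\frac12\|G\|_\infty$ on $[t_0-2\varepsilon,t_0+2\varepsilon]$. The part
of this interval outside $(-\varepsilon,\varepsilon)$ has measure at least
$2\varepsilon$.
\end{proof}

\begin{lemma}[Orthogonality]\label{lem:orth}
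Let $(m_j)$ be a finite family in $C_c^\infty(\R^d)$, and let $V_j>0$ and
$x_j\in\R^d$. Suppose that $\|\check m_j\|_1\le C$ and
$|\supp m_j|\le CV_j$, and that no point lies in more than $C$ of the
supports. For $2\le p<\infty$ and $f\in L^p(\R^d)$,
\[
\sum_jV_j^{-1}|m_j(D)f(x_j)|^p\lesssim_{C,d,p}\|f\|_p^p.
\]
\end{lemma}

\begin{proof}
Give the index $j$ mass $V_j^{-1}$, and consider the linear map
$f\mapsto(m_j(D)f(x_j))_j$. It is bounded from $L^\infty$ to $\ell^\infty$
with norm at most $C$. By Fourier inversion and Cauchy--Schwarz,
\[
V_j^{-1}|m_j(D)f(x_j)|^2\lesssim\int_{\supp m_j}|\widehat f|^2.
\]
Bounded overlap and Plancherel's theorem then show that the map is bounded
from $L^2$ to the weighted $\ell^2$ space. The Riesz--Thorin theorem gives
the claim.
\end{proof}

The last lemma is the source of the improvement over $2n/d$. The trivial
bound in it would have $ds$ in place of $\beta_d(s)$, and would give exactly
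$p\le2n/d$.

\begin{lemma}[Symmetric pencils]\label{lem:pencil}
Let $c,d\ge0$ be integers, $s\ge0$ and $\lambda\ge1$. If $H$ is a linear map
from $\R^c$ to the real symmetric $d\times d$ matrices with
$\|H(w)\|\le\lambda|w|$, then
\[
\int_{|w|\le1}\Delta(H(w))^{-s}\,dw\gtrsim_{c,d,s}\lambda^{-\beta_d(s)}.
\]
Here a zero-dimensional space has measure one, and an empty determinant
equals one.
\end{lemma}

\begin{proof}
For symmetric $A$ and $B$ we have
\begin{equation}\label{eq:Delta}
\Delta(A+B)\le(1+\|B\|)^d\Delta(A),
\qquad
\Delta(A)^{-1}\gtrsim\big|\{v\in\R^d:|v|\le1,\ |Av|\le1\}\big|.
\end{equation}
The first bound holds because
$I+i(A+B)=(I+iA)\big(I+i(I+iA)^{-1}B\big)$ and $\|(I+iA)^{-1}\|\le1$. The
second holds because the ellipsoid $|v|^2+|Av|^2\le2$ has volume
$C_d\Delta(A)^{-1}$.

We induct on $d$, for all $c$ and $s$ at once. If $d=0$ or $s\le1$, then
$\beta_d(s)=ds$, and the bound $\Delta(H(w))\le(2\lambda)^d$ suffices. Let
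$d\ge1$ and $s>1$. Applying the second bound in \eqref{eq:Delta} to one factor
$\Delta^{-1}$, and then Fubini's theorem, we find
\begin{equation}\label{eq:fubini}
\int_{|w|\le1}\Delta(H(w))^{-s}\,dw
\gtrsim\int_{0<|v|\le1}
\Bigg(\int_{\substack{|w|\le1\\ |H(w)v|\le1}}
\Delta(H(w))^{-(s-1)}\,dw\Bigg)dv.
\end{equation}

Fix $v$. The subspace $W=\{w:H(w)v=0\}$ has codimension at most $d$. For
$w'\in W$, the symmetric matrix $H(w')$ annihilates $v$, so it preserves
$v^\perp$, and its restriction $H'(w')$ to $v^\perp$ satisfies
$\Delta(H'(w'))=\Delta(H(w'))$. In the inner integral of \eqref{eq:fubini},
keep only the points
\[
w=w'+w'',\qquad w'\in W,\ \ |w'|\le\tfrac12,\qquad
w''\in W^\perp,\ \ |w''|\le\tfrac1{2\lambda}.
\]
They satisfy $|w|\le1$ and $|H(w)v|\le1$, and
$\Delta(H(w))\lesssim\Delta(H'(w'))$ by \eqref{eq:Delta}. The admissible $w''$
have measure $\gtrsim\lambda^{-d}$ in $W^\perp$. Hence, uniformly in $v$, the
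inner integral is
\[
\gtrsim\lambda^{-d}\int_{w'\in W,\ |w'|\le1/2}\Delta(H'(w'))^{-(s-1)}\,dw'
\gtrsim\lambda^{-d-\beta_{d-1}(s-1)},
\]
by the induction hypothesis for the pencil $\frac12H'$ on $W$. Finally,
$\min\{s,j\}=1+\min\{s-1,j-1\}$ gives $d+\beta_{d-1}(s-1)=\beta_d(s)$.
\end{proof}

\medskip
\noindent\textbf{Acknowledgment and Declaration of AI use.}
The theorem reproved here is due to Shantanu Deodhar. The present proof and
text were produced by Claude, an AI model.

\end{document}
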